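# Counting homogeneous components of the moduli space of framed sheaves by an involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buryak and Feigin proved a product formula for the number of components of the homogeneous fixed loci in the moduli spaces of framed sheaves on the plane. We give a short elementary proof. The components are indexed by Hilbert functions. Once every second entry of a Hilbert function is fixed, the other entries range independently over intervals. Reflecting these intervals gives a sign-reversing involution, which expresses the generating series as a quotient of two theta series.

## 1. Introduction

Fix $r\ge1$ and $0\le m\le r$. Put $w_k=1$ for $1\le k\le m$ and $w_k=0$ for $m<k\le r$.

Let $\mathcal M(r,n)$ be the moduli space of framed torsion free sheaves on $\mathbb P^2$ of rank $r$ with $c_2=n$. We use its standard quiver description [N1, NY]. Its points are the $GL_n(\mathbb C)$-orbits of quadruples
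$$B_1,B_2\in\operatorname{End}(\mathbb C^n),\qquad I:\mathbb C^r\to\mathbb C^n,\qquad J:\mathbb C^n\to\mathbb C^r$$
that satisfy $[B_1,B_2]+IJ=0$ and are *stable*: no proper subspace of $\mathbb C^n$ contains $\operatorname{im}I$ and is preserved by $B_1$ and $B_2$. The torus $T_{1,1}^{\vec w(m)}=\{(t,t,t^{w_1},\dots,t^{w_r})\}$ acts by
$$t\cdot(B_1,B_2,I,J)=(tB_1,\ tB_2,\ It^{-w},\ t^2t^wJ),\qquad t^w=\operatorname{diag}(t^{w_1},\dots,t^{w_r}).$$

Let $X(n)$ be the fixed locus and $\pi_0(X(n))$ its set of connected components. Write $(z;q)_\infty=\prod_{i\ge0}(1-zq^i)$ and $(z_1,z_2,z_3;q)_\infty=\prod_i(z_i;q)_\infty$.

**Theorem** (Buryak–Feigin [BF1, Theorem 1.1]). *For all $0\le m\le r$,*
$$\sum_{n\ge0}|\pi_0(X(n))|\,q^n=\frac{(-q;q)_\infty}{(q;q)_\infty}\,(q^{m+1},q^{r-m+1},q^{r+2};q^{r+2})_\infty .$$

### Previous proofs

The original proof [BF1] shows that $X(n)$ is compact. It then uses the Białynicki-Birula decomposition and the tangent weight formula to index the components by certain $r$-tuples of strict partitions. A long series of multisum transformations reduces the count to the Andrews–Gordon identities for odd $r$, and to an overpartition identity for even $r$.

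The same tuples occur as Kleshchev multipartitions. Ariki and Mathas [AM] counted them using the Weyl–Kac formula. Chern, Li, Stanton, Xue and Yee [CLSXY] gave a $q$-series proof, and Kanade and Lovejoy [KL] gave a short proof by Bailey pairs. Any of these can replace the second half of [BF1].

Buryak and Feigin [BF2] also found a second proof, which covers more general quasihomogeneous tori. It compares the fixed loci with cyclic quiver varieties, and rests on Nakajima's construction of affine Lie algebra representations in their homology [N2]. The product then comes from the Weyl–Kac formula.

### What is new

We prove the full theorem by an explicit sign-reversing involution on Hilbert functions (Lemma 4 and Section 4). To my knowledge this proof is new. It treats all $r$ and $m$ at once. It needs no cell decomposition, tangent weights, representation theory, multisums or Bailey pairs. Besides the quiver description and textbook facts about orbits and connectedness, its only input is Jacobi's triple product identity [A, Theorem 2.8], in the form
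$$\sum_{j\in\mathbb Z}(-1)^j u^{\binom j2}v^{\binom{j+1}2}=(u,v,uv;uv)_\infty. \tag{1}$$
Here $\binom j2=j(j-1)/2$ for every integer $j$.

Several ingredients have precedents, although we prove everything else that we use.

- Macaulay's theorem for modules and the connectedness in Lemma 2 are known in greater generality [H, P].
- The open orbit argument in Lemma 2 is the usual one for quiver Grassmannians of rigid representations; see [CFR, §2].
- Bousquet-Mélou and Eriksson [BE] reflected alternate entries in their work on lecture hall partitions.
- The final cancellation follows the pattern of combinatorial proofs of the Weyl character formula [L, S].

## 2. Components are Hilbert functions

Let $F=\bigoplus_{k=1}^r\mathbb C[x,y]e_k$, graded by $\deg x=\deg y=1$ and $\deg e_k=1-w_k$. Let $m_d$ be the number of generators $e_k$ of degree $d$. Thus $m_0=m$, $m_1=r-m$, and all other $m_d$ vanish. We have $F_d=0$ for $d<0$ and $\dim F_d=rd+m$ for $d\ge0$. Hence
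$$\dim F_{d-1}+\dim F_{d+1}=2\dim F_d+m_{d+1}\qquad(d\in\mathbb Z). \tag{2}$$

**Lemma 1.** *The points of $X(n)$ correspond to the graded submodules $N\subset F$ of codimension $n$.*

*Proof.* Let $B$ be a word of length $s\ge0$ in $B_1,B_2$. The $(k,l)$ entry of $JBI$ is $GL_n$-invariant, and $t$ multiplies it by $t^{s+2+w_k-w_l}$. This exponent is positive, so $JBI=0$ at a fixed point. By stability the images of the maps $BI$ span $\mathbb C^n$. Hence $J=0$ at a fixed point.

At any point with $J=0$, the matrices $B_1,B_2$ commute, and stability says that
$$F\to\mathbb C^n,\qquad P(x,y)e_k\mapsto P(B_1,B_2)Ie_k$$
is onto. Taking the kernel $N$ identifies these points with the submodules of codimension $n$. The action of $t$ precomposes this map with multiplication by $t^{d-1}$ on each $F_d$. So the point is fixed exactly when $N$ is graded. ∎

The *Hilbert function* of such a point is the sequence $h=(h_d)_{d\in\mathbb Z}$ with $h_d=\dim F_d/N_d$. Its size is $|h|=\sum_d h_d=n$. Let $\mathcal H$ be the set of all Hilbert functions that occur, for all $n$. Let $X_h$ be the set of points with Hilbert function $h$.

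**Lemma 2.** *The connected components of $X(n)$ are the sets $X_h$ with $h\in\mathcal H$ and $|h|=n$.*

*Proof.* Each $h_d$ is the rank of $F_d\to\mathbb C^n$, so it is lower semicontinuous on $X(n)$. Since $\sum h_d=n$, the Hilbert function is locally constant. It remains to show that $X_h$ is connected.

Fix $N\in X_h$, and choose $D\ge1$ with $N_d=F_d$ for all $d\ge D$. Set $x=1$. For $d\ge0$, this identifies $F_d$ with the span of the vectors $y^pe_k\in\mathbb C[y]^r$ with $0\le p<d+w_k$. Multiplication by $x$ becomes the inclusion $F_d\subset F_{d+1}$, and
$$yv\in F_{d+1}\ \Longrightarrow\ v\in F_d\qquad(d\ge0). \tag{3}$$
A point of $X_h$ is now a flag
$$N'_0\subset\dots\subset N'_D=F_D\subset N'_{D+1}=F_{D+1}$$
with $\dim N'_d=\dim N_d$ and $yN'_d\subset N'_{d+1}$ for $0\le d\le D$. The inclusions $N'_d\subset F_d$ are automatic, by (3) and descending induction.

Let $\mathfrak g$ be the algebra of endomorphisms of $F_{D+1}$ that preserve $F_D$, and let $G$ be its group of units. Put $R=\operatorname{Hom}(F_D,F_{D+1})$. Since $\dim F_{D+1}=\dim F_D+r$, we have $\dim\mathfrak g=\dim R+r^2$. Consider the orbit map
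$$\mu:G\to R,\qquad \mu(g)=g^{-1}yg,$$
and the linear subspace
$$W=\{\varphi\in R:\ \varphi N_d\subset N_{d+1}\text{ for }0\le d\le D\}.$$
Every point of $X_h$ has the form $gN$ with $g\in G$, and $gN\in X_h$ if and only if $\mu(g)\in W$. The resulting surjection $\mu^{-1}(W)\to X_h$ is continuous: locally a fixed set of monomials is a basis of $F/gN$, and in this basis $B_1,B_2,I$ depend continuously on $g$. So it suffices to show that $\mu^{-1}(W)$ is connected.

The differential of $\mu$ at $1$ has kernel
$$C=\{\xi\in\mathfrak g:\ \xi y=y\xi\text{ on }F_D\}.$$
For $\xi\in C$ we have $\xi(y^pe_k)=y^p\xi(e_k)$ for $0\le p\le D+w_k$. Thus $\xi$ is determined by the vectors $\xi(e_k)$. Taking $p=D+w_k$ and applying (3) repeatedly gives $\xi(e_k)\in F_{1-w_k}$. Therefore
$$\dim C\le m\dim F_0+(r-m)\dim F_1=m^2+(r-m)(r+m)=r^2.$$
So the differential is onto. It follows that the orbit map $\mu$ is a submersion, hence an open map, and that the orbit $O=\mu(G)$ is Zariski open in $R$.

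The restriction $\mu^{-1}(W)\to W\cap O$ is then an open surjection whose fibres are cosets of $C\cap G$. Both $W\cap O$ and $C\cap G$ are connected, being nonempty Zariski open subsets of complex vector spaces. Hence $\mu^{-1}(W)$ is connected. ∎

## 3. Reflecting Hilbert functions

We restore the variable $x$. For a subspace $V\subset F_d$, put
$$V^+=xV+yV\subset F_{d+1},\qquad V^-=\{u\in F_{d-1}:\ xu,\,yu\in V\}.$$

The monomials of $F_d$ that involve $e_k$ form its $k$-th *block*. The sizes of the blocks weakly decrease with $k$. Order the monomials of $F_d$ first by $k$, and within a block by increasing exponent of $x$. Multiplication by $x$ or by $y$ preserves this order. A subspace of $F_d$ is *lex* if it is spanned by an initial segment. The lex subspaces of $F_d$ form a chain, with one of each dimension.

Call a finitely supported integer sequence $h$ a *profile* if $0\le h_d\le\dim F_d$ for all $d\in\mathbb Z$. Given a profile, let $L_d\subset F_d$ be the lex subspace of codimension $h_d$. Let $h_d^{\pm}$ be the codimension of $L_d^\pm$ in $F_{d\pm1}$. These two numbers depend only on $d$ and $h_d$.

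**Lemma 3.** *Let $h$ be a profile.*

(a) *For all $d$, we have $h_d^-+h_d^+=2h_d+m_{d+1}$.*

(b) *Fix either parity $\varepsilon\in\{0,1\}$. Then $h\in\mathcal H$ if and only if*
$$h_{d+1}^-\le h_d\le h_{d-1}^+\qquad\text{for all }d\equiv\varepsilon\pmod 2. \tag{4}$$

*Proof.* (a) If $xv=yv'$ in $F$, then $v=yu$ and $v'=xu$ for some $u$. So $xV\cap yV=xyV^-$, which gives $\dim V^-+\dim V^+=2\dim V$. Take $V=L_d$ and subtract this from (2).

(b) Suppose that a set $A$ of monomials of $F_d$ meets exactly $s$ blocks. Then
$$|xA\cup yA|\ge|A|+s.$$
Indeed, besides $yA$, the union contains $x$ times the last element of $A$ in each of these blocks. If $A$ is an initial segment, then equality holds and $xA\cup yA$ is again an initial segment. Among sets of a given size, the initial segment meets the fewest blocks. It therefore minimizes $|xA\cup yA|$.

Suppose that $h$ is the Hilbert function of a point $N$. Let $A_d$ be the set of first monomials of the nonzero elements of $N_d$. Then $|A_d|=\dim N_d=\dim L_d$ and $xA_d\cup yA_d\subset A_{d+1}$. By the previous paragraph, $L_d^+$ is lex and has dimension at most $\dim L_{d+1}$. Hence
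$$L_d^+\subset L_{d+1}\qquad\text{for all }d. \tag{5}$$
Conversely, if (5) holds, then $\bigoplus_d L_d$ is a submodule, so $h\in\mathcal H$.

Since $L_d^+$ is lex, the inclusion $L_d^+\subset L_{d+1}$ is equivalent to $h_{d+1}\le h_d^+$. The same inclusion can be written as $L_d\subset L_{d+1}^-$. The space $L_{d+1}^-$ is lex because $x$ and $y$ preserve the order. So the inclusion is also equivalent to $h_d\ge h_{d+1}^-$. Using the first form when $d+1\equiv\varepsilon$ and the second when $d\equiv\varepsilon$ turns (5) into (4). ∎

For $h\in\mathcal H$, put
$$a=\sum_{d\text{ even}}h_d,\qquad b=\sum_{d\text{ odd}}h_d.$$
If $h\ne0$, its *top degree* is the largest $\ell$ with $h_\ell>0$.

**Lemma 4.** *There are involutions $\sigma_0,\sigma_1$ of $\mathcal H$, and an involution $\tau$ of $\mathcal H\setminus\{0\}$ preserving the top degree $\ell$, that change $(a,b)$ as follows:*
$$\begin{aligned}
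\sigma_0:\ (a,b)&\mapsto(m_0+2b-a,\ b),\\
\sigma_1:\ (a,b)&\mapsto(a,\ m_1+2a-b),\\
\tau:\ (a,b)&\mapsto\begin{cases}(m_0+2b-a+1,\ b)&\text{if $\ell$ is even},\\ (a,\ m_1+2a-b+1)&\text{if $\ell$ is odd}.\end{cases}
\end{aligned}$$

*Proof.* Let $\sigma_\varepsilon$ keep the entries $h_d$ with $d\not\equiv\varepsilon$, and reflect each of the others in its interval (4):
$$h_d\longmapsto h_{d+1}^-+h_{d-1}^+-h_d\qquad(d\equiv\varepsilon).$$
The intervals depend only on the entries that are kept, and they lie in $[0,\dim F_d]$. By Lemma 3(a),
$$h_{d-1}^+=0\qquad\text{whenever }d\ge2\text{ and }h_{d-1}=0. \tag{6}$$
So $\sigma_\varepsilon h$ has finite support. By Lemma 3(b), $\sigma_\varepsilon$ is an involution of $\mathcal H$. Its effect on $(a,b)$ follows from
$$\sum_{d\equiv\varepsilon}\bigl(h_{d+1}^-+h_{d-1}^+\bigr)=\sum_{d\not\equiv\varepsilon}\bigl(h_d^-+h_d^+\bigr)=m_\varepsilon+2\sum_{d\not\equiv\varepsilon}h_d.$$

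Now let $h\ne0$ have top degree $\ell\equiv\varepsilon$. Since $h_{\ell+1}=0$, we have $h_{\ell+1}^-=0$. So the interval for $h_\ell$ is $[0,h_{\ell-1}^+]$, and $h_\ell\ge1$. Define $\tau h$ in the same way as $\sigma_\varepsilon h$, except that $h_\ell$ is reflected in the shorter interval $[1,h_{\ell-1}^+]$.

The new entry in degree $\ell$ is positive, and all higher entries stay zero by (6). So $\tau$ preserves the top degree and is an involution of $\mathcal H\setminus\{0\}$. Finally, $\tau h$ is $\sigma_\varepsilon h$ with its entry in degree $\ell$ increased by $1$. This gives the stated effect on $(a,b)$. ∎

*Example.* Take $r=2$, $m=1$ and $h=(h_0,h_1,h_2)=(0,1,1)$. With the odd entries fixed, the intervals for $h_0$ and $h_2$ are $[0,1]$ and $[0,2]$. Thus $\sigma_0h=(1,1,1)$ and $\tau h=(1,1,2)$.

## 4. Proof of the theorem

By Lemma 2, the series to be computed is $Z=\sum_{h\in\mathcal H}q^{|h|}$. For $j\in\mathbb Z$, define
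$$E_j(h)=(1+2j)\,a+(1-2j)\,b+m_0\binom j2+m_1\binom{j+1}2.$$
Then $E_0(h)=|h|$, and direct substitution gives
$$\begin{aligned}
E_{-1-j}(h)-E_j(h)&=(1+2j)(m_0+2b-2a),\\
E_{1-j}(h)-E_j(h)&=(1-2j)(m_1+2a-2b).
\end{aligned}$$
By Lemma 4, the right-hand sides are the changes in $E_j$ caused by $\sigma_0$ and $\sigma_1$. That is,
$$E_j(\sigma_0h)=E_{-1-j}(h),\qquad E_j(\sigma_1h)=E_{1-j}(h). \tag{7}$$

Every integer can be reached from $0$ by the reflections $j\mapsto-1-j$ and $j\mapsto1-j$. So (7) shows that $\sum_h q^{E_j(h)}=Z$ for every $j$. Hence
$$Z\cdot\sum_{j\in\mathbb Z}(-1)^jq^{j^2}=\sum_{(j,h)\in\mathbb Z\times\mathcal H}(-1)^jq^{\,j^2+E_j(h)}. \tag{8}$$
Each power of $q$ occurs only finitely often on the right, since each $E_j$ has the same distribution as $|h|$.

We now cancel all terms with $h\ne0$. For such a pair $(j,h)$, put
$$j'=\begin{cases}-1-j&\text{if the top degree of $h$ is even},\\ \phantom{-}1-j&\text{if it is odd}.\end{cases}$$
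In the even case, the extra $+1$ in Lemma 4 makes $E_j(\tau h)=E_j(\sigma_0h)+1+2j$. In the odd case, it makes $E_j(\tau h)=E_j(\sigma_1h)+1-2j$. In both cases the added amount is $j'^2-j^2$. So (7) gives
$$j^2+E_j(\tau h)=j'^2+E_{j'}(h).$$
Thus the terms of (8) indexed by $(j,\tau h)$ and $(j',h)$ have the same exponent and opposite signs. Since $\tau$ preserves the top degree, the map $(j,h)\mapsto(j',\tau h)$ is an involution. It cancels all terms with $h\ne0$ in pairs.

Only the terms with $h=0$ remain. Since $j^2=\binom j2+\binom{j+1}2$, we obtain
$$Z\cdot\sum_{j\in\mathbb Z}(-1)^jq^{\binom j2+\binom{j+1}2}=\sum_{j\in\mathbb Z}(-1)^jq^{(m+1)\binom j2+(r-m+1)\binom{j+1}2}.$$
By (1), the right-hand side is $(q^{m+1},q^{r-m+1},q^{r+2};q^{r+2})_\infty$, and the sum on the left is
$$(q,q,q^2;q^2)_\infty=\frac{(q;q)_\infty}{(-q;q)_\infty}.$$
This proves the theorem. ∎

**Remark.** For $m=r$ and $d\ge0$, every block of $F_d$ has $d+1$ monomials. The count in Lemma 3 then gives $h_d^+=h_d+\lfloor h_d/(d+1)\rfloor$. So $\mathcal H$ consists of the finitely supported integer sequences with
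$$r\ge\frac{h_0}1\ge\frac{h_1}2\ge\frac{h_2}3\ge\dots\ge0.$$
These are the anti-lecture hall compositions with first entry at most $r$. Sections 3 and 4 therefore also prove the product formula of Chen, Sang and Shi [CSS, Theorem 1.1] for these compositions.
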